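\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Bw}{{\boldsymbol{w}}}
\newcommand{\BV}{{\boldsymbol{V}}}
\newcommand{\Be}{{\boldsymbol{e}}}

\begin{document}

\title[Liouville-type theorems in a slab]
{An elementary proof of the Liouville-type theorems for steady Navier-Stokes flows in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for all four Liouville-type theorems of Bang, Gui, Wang and Xie on steady Navier-Stokes flows in a slab with no-slip or periodic boundary conditions. They rest on one explicit divergence free test field, and use no Bogovskii map, no pressure estimate and no regularity theory for the Stokes system. Two of the theorems come out stronger. A no-slip flow vanishes if its Dirichlet integral over the cylinder of radius $R$ is $o(R^\alpha)$ along a sequence of radii for some $\alpha<2$, and the number $2$ cannot be increased. A bounded periodic flow is constant as soon as $ru^r$ is bounded.
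\end{abstract}

\keywords{Liouville-type theorem, steady Navier-Stokes system, slab, divergence free cut-off}
\subjclass[2020]{35B53, 35Q30, 76D05}

\maketitle

\section{Introduction and Main Results}

Liouville's theorem classifies the entire harmonic functions that are bounded. This paper concerns the analogous classification for the steady Navier-Stokes system
\begin{equation}\label{SNS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0,\qquad \nabla\cdot\Bu=0
\end{equation}
in the slab $\Omega=\R^2\times(0,1)$. In the \emph{no-slip case}, $\Bu$ and $P$ are smooth up to the boundary and
\begin{equation}\label{noslip}
\Bu=0\quad\text{at } x_3=0 \text{ and } x_3=1.
\end{equation}
In the \emph{periodic case}, they are smooth in $\R^3$ and $\Bu$ has period $1$ in $x_3$. We then speak of a solution in $\R^2\times\mathbb{T}$. The pressure is not assumed to be periodic. In cylindrical coordinates $(r,\theta,z)$, with $z=x_3$, we write $\Bu=u^r\Be_r+u^\theta\Be_\theta+u^z\Be_z$, and call $\Bu$ axisymmetric if these three components do not depend on $\theta$. Set
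\[
\Omega_R=\Omega\cap\{r<R\},\qquad \E(R)=\int_{\Omega_R}|\nabla\Bu|^2\,dx .
\]

In the plane, a solution of \eqref{SNS} is constant if it has a finite Dirichlet integral \cite{GW} or if it is bounded \cite{KNSS}. For the problem in $\R^3$ we refer to \cite{Galdi}. In a slab, Carrillo, Pan, Zhang and Zhao \cite{CPZZ} showed that no-slip solutions with bounded $\E$ vanish, and Tsai \cite{Tsai} gave criteria in terms of integrals of $\Bu$ over annular regions. Bang, Gui, Wang and Xie \cite{BGWX} then proved four theorems that allow $\E$ to grow. Their method, which combines the Bogovskii map with Saint-Venant type differential inequalities, has since been applied to helical flows and Navier boundary conditions \cite{HWX} and to forced flows \cite{LH}. We know of no other proof of these four theorems.

Here we prove all four by a more elementary argument, keeping the numbering of \cite{BGWX}. Theorems \ref{thm1} and \ref{thm3} are the results of that paper. Theorems \ref{thm2} and \ref{thm4} have weaker hypotheses than their counterparts there. The first theorem deals with axisymmetric flows.

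\begin{theorem}\label{thm1}
A smooth axisymmetric solution $\Bu$ of \eqref{SNS}--\eqref{noslip} vanishes identically if either
\begin{enumerate}
\item[(a)] $\liminf_{R\to\infty}R^{-4}\E(R)=0$, or
\item[(b)] $\lim_{R\to\infty}R^{-1}\sup_{z\in[0,1]}|\Bu(R,z)|=0$.
\end{enumerate}
\end{theorem}

The next two theorems assume no symmetry.

\begin{theorem}\label{thm2}
A smooth solution $\Bu$ of \eqref{SNS}--\eqref{noslip} vanishes identically if either
\begin{enumerate}
\item[(a)] $\liminf_{R\to\infty}R^{-\alpha}\E(R)=0$ for some $\alpha\in(0,2)$, or
\item[(b)] there are $C,m\geq0$ and $\gamma>0$ such that $|\Bu|\leq Cr^m$ and $|u^r|\leq Cr^{-\gamma}$ for $r\geq1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{BGWX}, Case (a) is obtained for one unspecified $\alpha\in(0,1)$. Case (b) there requires $|\Bu|=o(r^\beta)$ and $|u^r|\leq Cr^{\alpha/2-1-\beta}$ for some $\beta\in[0,\alpha/2]$. These conditions imply ours with $m=\beta$ and $\gamma=1+\beta-\alpha/2$. So that theorem holds with any $\alpha\in(0,2)$.
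\end{remark}

\begin{remark}
The best exponent $\alpha$ is asked for in \cite[Remark 1.6]{BGWX}. The Poiseuille flows
\begin{equation}\label{Pois}
\Bu=z(1-z)\,(c_1,c_2,0)
\end{equation}
are bounded solutions with $\E(R)=cR^2$. Hence (a) fails for every $\alpha>2$, and (b) fails for $\gamma=0$. We do not decide the endpoint $\alpha=2$.
\end{remark}

\begin{theorem}\label{thm3}
Every smooth solution of \eqref{SNS}--\eqref{noslip} with $\|\Bu\|_{L^\infty(\Omega)}<\pi$ has the form \eqref{Pois}.
\end{theorem}

The last theorem concerns the periodic case.

\begin{theorem}\label{thm4}
A bounded smooth solution $\Bu$ of \eqref{SNS} in $\R^2\times\mathbb{T}$ is constant under any one of the following conditions:
\begin{enumerate}
\item[(a)] $u^\theta$ does not depend on $\theta$;
\item[(b)] $u^r$ does not depend on $\theta$;
\item[(c)] $ru^r$ is bounded;
\item[(d)] $\|\Bu\|_{L^\infty(\Omega)}<2\pi$.
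\end{enumerate}
In Cases (a), (b) and (c), $\Bu=(0,0,c)$ for some $c\in\R$.
\end{theorem}

\begin{remark}
Case (c) of \cite[Theorem 1.4]{BGWX} asks that $ru^r$ tend to zero as $r\to\infty$. Our proof of (a)--(c) uses only the boundedness of $r\int_0^1u^r\,dz$.
\end{remark}

We now describe the method. If \eqref{SNS} is tested with $\varphi(r)\Bu$, the pressure survives, because $\nabla\cdot(\varphi\Bu)=\varphi'u^r$. Following \cite{LS}, it is removed in \cite{BGWX} by solving a divergence equation with the Bogovskii map. That map gains a derivative. But no gain is needed, since the gradient of $u^r$ is already part of the energy. We therefore solve $\nabla\cdot\BV=\varphi'u^r$ on each cylinder $r=\text{const}$ separately, by one integration in $\theta$ and one in $z$, and test with $\varphi\Bu-\BV$. Only one nonlinear term remains, and the momentum equations are never written in cylindrical components. Besides the Poincar\'e and Sobolev inequalities, the only result we quote is the planar Liouville theorem of \cite{KNSS}. It enters at the very end of Theorem \ref{thm4}(d), as it does in \cite{BGWX}.

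Several ingredients are borrowed. The plan of comparing Dirichlet integrals over growing cylinders is that of \cite{LS,BGWX}. For axisymmetric flows, our test field amounts to the classical device of cutting off the stream function. The use of a stream function in that case is mentioned in \cite{BGWX}, with a reference to \cite{HW}. The parabolic profile in the general formula is suggested by lubrication theory and by the asymptotics of flows in a layer \cite{Pileckas}. The use of Wirtinger's inequality to get a sharp growth rate is familiar from Morrey's work \cite{Morrey}, and Lemma \ref{growth} collects iteration arguments of a standard kind. The way the constants $\pi$ and $2\pi$ arise, and the final steps of Theorems \ref{thm3} and \ref{thm4}(d), come from \cite{BGWX}.

Section \ref{Sec2} contains the test field and two lemmas on growth. Theorem \ref{thm1} is proved in Section \ref{Sec3}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{Sec4}, and Theorem \ref{thm4} in Section \ref{Sec5}.

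\section{Preliminaries}\label{Sec2}

We write $\bar f=\int_0^1f\,dz$, $\Bv_h=(v^1,v^2)$, $\nabla_h=(\partial_1,\partial_2)$, and $(\Bu\otimes\Bv):\nabla\Bw=\Bu\cdot(\Bv\cdot\nabla)\Bw$. A vector field is \emph{admissible} if it is smooth, divergence free, and satisfies the boundary condition under consideration. Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $1\leq L\leq R$, put
\[
\varphi(r)=\zeta\Big(1+\frac{r-R}{L}\Big),\qquad A=\Omega\cap\{R<r<R+L\},\qquad \|\cdot\|=\|\cdot\|_{L^2(A)}.
\]
\emph{We take $L=R$, so that $\varphi=\zeta(r/R)$, in every application except Theorem \ref{thm1}(a).} Unmarked integrals are over $\Omega$, and constants $C$ do not depend on $R$ or $L$. Recall the Poincar\'e--Wirtinger inequality
\begin{equation}\label{PW}
\int_0^1|f|^2\,dz\leq\lambda^{-2}\int_0^1|\partial_zf|^2\,dz .
\end{equation}
It holds with $\lambda=\pi$ if $f(0)=f(1)=0$, and with $\lambda=2\pi$ if $f$ has period $1$ and $\bar f=0$.

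Let $\Bv$ be admissible. Then $\bar\Bv_h$ is divergence free in $\R^2$, so $\bar\Bv_h=(\partial_2\Psi,-\partial_1\Psi)$ for a smooth function $\Psi$. Equivalently, $\partial_\theta\Psi=r\bar v^r$ and $\partial_r\Psi=-\bar v^\theta$. Define
\[
\psi(r,\theta)=\Psi(r,\theta)-\frac1{2\pi}\int_0^{2\pi}\Psi(r,\vartheta)\,d\vartheta .
\]
On each circle $\Gamma=\{r=\text{const}\}$, the function $\psi$ has mean zero, $\partial_\theta\psi=r\bar v^r$, and $\partial_r\psi$ is $-\bar v^\theta$ with its mean removed. Together with Wirtinger's inequality in $\theta$, this gives
\begin{equation}\label{psi}
\|\psi\|_{L^2(\Gamma)}\leq r\|\bar v^r\|_{L^2(\Gamma)},\quad
\sup_\Gamma|\psi|\leq2\pi r\sup_\Gamma|\bar v^r|,\quad
\|\nabla\psi\|_{L^2(\Gamma)}\leq\|\bar\Bv_h\|_{L^2(\Gamma)} .
\end{equation}
Moreover,
\begin{equation}\label{psi0}
\psi\equiv0\quad\text{if $v^r$ or $v^\theta$ does not depend on $\theta$.}
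\end{equation}
Indeed, in the first case $\partial_\theta\Psi$ is constant on each circle, hence zero. In the second case $\Psi=\Psi(0)-\int_0^r\bar v^\theta\,dr$ is radial.

Let $\chi(z)=6z(1-z)$ in the no-slip case and $\chi=1$ in the periodic case, so that $\bar\chi=1$. The \emph{test field of $\Bv$} is $\Bw=\varphi\Bv-\BV$, where
\begin{equation}\label{V}
\BV=\varphi'(r)\big(\chi\psi\,\Be_\theta+g\,\Be_z\big),\qquad
g=\int_0^z\big(v^r-\chi\bar v^r\big)\,dz .
\end{equation}
Note that $\BV$ vanishes outside $\overline A$ and that $|g|\leq2\int_0^1|v^r|\,dz$.

\begin{lemma}\label{test}
The field $\Bw$ is admissible and vanishes for $r\geq R+L$. If $L=R$ or $\psi\equiv0$, then
\begin{gather}
\|\BV\|+\|\nabla\BV\|\leq CL^{-1}\big(\|\psi\|+\|\Bv\|+\|\nabla_h\Bv\|\big),\label{Vest}\\
\int\varphi|\nabla\Bv|^2\leq\int\nabla\Bv:\nabla\Bw+J+CL^{-1}\big(\|\Bv\|^2+\|\nabla_h\Bv\|^2\big),\label{lin}
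\end{gather}
where $J=12\int\varphi'\psi\,\bar v^\theta$ in the no-slip case and $J=0$ in the periodic case.

If $\Bv$ and $\psi$ are bounded, $\int_{\Omega_R}|\nabla\Bv|^2=O(R^2)$, and $L=R$, then
\begin{equation}\label{bdd}
\|\varphi'\Bv\|+\|\BV\|+\|\nabla\BV\|\leq C,\qquad
\int\varphi|\nabla\Bv|^2\leq\int\nabla\Bv:\nabla\Bw+C\|\nabla\Bv\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\bar\chi=1$, the function $g$ vanishes at $z=0$ and $z=1$, and it is periodic in the periodic case. So $\BV$ satisfies the boundary condition. As $\BV$ has no radial component,
\[
\nabla\cdot\BV=\varphi'\big(\chi r^{-1}\partial_\theta\psi+\partial_zg\big)=\varphi'v^r=\nabla\cdot(\varphi\Bv).
\]
Thus $\Bw$ is admissible.

We have $|\varphi'|\leq C/L$, $|\varphi''|\leq C/L^2$, and $|\nabla\Be_r|=|\nabla\Be_\theta|=1/r$. By \eqref{psi}, $\|\psi\|\leq2R\|\Bv\|$ and $\|\nabla\psi\|\leq\|\Bv\|$. If $L=R$ or $\psi\equiv0$, differentiation of \eqref{V} therefore gives
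\begin{equation}\label{parts}
\begin{gathered}
\|\BV_h\|+\|\partial_z\BV_h\|\leq CL^{-1}\|\psi\|,\qquad \|\nabla_h\BV_h\|\leq CL^{-1}\|\Bv\|,\\
\|V^z\|+\|\nabla V^z\|\leq CL^{-1}\big(\|\Bv\|+\|\nabla_h\Bv\|\big).
\end{gathered}
\end{equation}
This proves \eqref{Vest}. By the definition of $\Bw$,
\begin{equation}\label{id}
\int\varphi|\nabla\Bv|^2=\int\nabla\Bv:\nabla\Bw-\int\varphi'\,\Bv\cdot\partial_r\Bv+\int\nabla\Bv:\nabla\BV .
\end{equation}
Since $|A|\leq CR^2$, \eqref{bdd} follows from \eqref{Vest} and \eqref{id}. To obtain \eqref{lin}, split
\[
\nabla\Bv:\nabla\BV=\varphi'\psi\,\chi'\partial_zv^\theta+\nabla_h\Bv_h:\nabla_h\BV_h+\nabla v^z\cdot\nabla V^z .
\]
The first term integrates to $J$: in the no-slip case, integrate by parts in $z$ and use $\chi''=-12$. The other two are estimated by \eqref{parts}, because $\partial_zv^z=-\nabla_h\cdot\Bv_h$ implies $|\nabla v^z|\leq C|\nabla_h\Bv|$.
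\end{proof}

Now let $\Bu$ be a no-slip solution or a bounded periodic solution of \eqref{SNS}. In the second case $P$ is periodic too, as observed in \cite[Lemma 5.1]{BGWX}. Indeed, $\nabla P$ is periodic, so $P(x+\Be_z)-P(x)$ is a constant $c$. The third momentum equation, multiplied by $\varphi$, gives
\[
c\int\varphi=\int u^z(\Delta\varphi+\Bu\cdot\nabla\varphi)=O(R),
\]
and $\int\varphi\geq\pi R^2$ forces $c=0$. Hence in both cases every admissible $\Bw$ that vanishes for large $r$ satisfies
\begin{equation}\label{weak}
\int\nabla\Bu:\nabla\Bw=\int(\Bu\otimes\Bu):\nabla\Bw=\int(\Bu\times\operatorname{curl}\Bu)\cdot\Bw .
\end{equation}
Take for $\Bw$ the test field of $\Bu$. Since $\Bu\times\operatorname{curl}\Bu$ is orthogonal to $\varphi\Bu$,
\begin{equation}\label{nonlin}
\int\nabla\Bu:\nabla\Bw\leq C\int_A|\Bu||\nabla\Bu||\BV| .
\end{equation}
In the no-slip case $\|\Bu\|\leq\|\nabla\Bu\|$ by \eqref{PW}. If $L=R$ or $\psi\equiv0$, then \eqref{lin} becomes
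\begin{equation}\label{main}
\E(R)\leq\int\varphi|\nabla\Bu|^2\leq J+CL^{-1}\|\nabla\Bu\|^2+C\int_A|\Bu||\nabla\Bu||\BV| .
\end{equation}
Theorems \ref{thm1} and \ref{thm2} will follow from \eqref{main} by iteration.

\begin{lemma}\label{growth}
Let $G\geq0$ be nondecreasing on $[1,\infty)$, and let $R_0\geq1$.
\begin{enumerate}
\item[(a)] Let $a,\delta>0$ and $K>1$. Suppose that $G(R)\leq K^{-a}G(KR)$ whenever $R\geq R_0$ and $G(KR)\leq\delta(KR)^a$. If $\liminf_{R\to\infty}R^{-a}G(R)=0$, then $G\equiv0$.
\item[(b)] Let $0\leq a\leq N$, $M\geq0$ and $G(R)=O(R^N)$. If $G(R)\leq2^{-N-1}G(2R)+MR^a$ for $R\geq R_0$, then $G(R)\leq2MR^a$ for $R\geq R_0$.
\item[(c)] If $G(R)=O(R^2)$ and $G(R)\leq C\big(G(2R)-G(R)\big)^{1/2}$ for $R\geq R_0$, then $G\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\rho\geq R_0$ and $\varepsilon\in(0,\delta)$, and pick $R\geq\rho$ with $G(R)\leq\varepsilon R^a$. This bound passes from $R$ to $R/K$ as long as $R/K\geq\rho$. So it holds somewhere in $[\rho,K\rho)$, and $G(\rho)\leq\varepsilon(K\rho)^a$. Let $\varepsilon\to0$.

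(b) After $k$ iterations, $G(R)\leq2^{-k(N+1)}G(2^kR)+MR^a\sum_{j=0}^{k-1}2^{-j}$. Let $k\to\infty$.

(c) Young's inequality gives $G(R)\leq2^{-3}G(2R)+2C^2$, so $G$ is bounded by (b). Then $G(2R)-G(R)\to0$, and hence $G(R)\to0$.
\end{proof}

To apply (b) and (c) we need a crude bound on $\E$. It could be quoted from the local theory of the Stokes system (see \cite[Lemmas 3.1 and 4.1]{Tsai}), but the test field gives it directly.

\begin{lemma}\label{crude}
Let $\Bu$ be a smooth solution of \eqref{SNS} with $|\Bu|\leq C(1+r)^m$, where $m\geq0$ in the no-slip case and $m=0$ in the periodic case. Then $\E(R)=O(R^N)$ with $N=4m+2$.
\end{lemma}

\begin{proof}
Let $\Bv$ and $F$ be the mollifications of $\Bu$ and $\Bu\otimes\Bu$ in the variables $(x_1,x_2)$ at scale $\varepsilon\in(0,1)$. This operation preserves admissibility. So by \eqref{weak}, the test field $\Bw$ of $\Bv$ satisfies
\[
\int\nabla\Bv:\nabla\Bw=\int F:\nabla\Bw\leq\frac12\int\varphi\big(|\nabla\Bv|^2+|F|^2\big)+\|F\|\big(\|\varphi'\Bv\|+\|\nabla\BV\|\big).
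\]
Since $\|\psi\|\leq2R\|\Bv\|$, we have $|J|\leq C\|\Bv\|^2$ and $\|\nabla\BV\|\leq C\|\Bv\|+CR^{-1}\|\nabla_h\Bv\|$. Put $G(R)=\int_{\Omega_R}|\nabla_h\Bv|^2$. As $\int_{\Omega_{2R}}(|\Bv|^2+|F|^2)\leq CR^N$, \eqref{lin} yields
\begin{equation}\label{moll}
G(R)\leq\int_{\Omega_R}|\nabla\Bv|^2\leq CR^N+CR^{-1}G(2R),
\end{equation}
with $C$ independent of $\varepsilon$. For fixed $\varepsilon$ we have $|\nabla_h\Bv|\leq C\varepsilon^{-1}(1+r)^m$, so $G(R)=O(R^N)$. Lemma \ref{growth}(b) now gives $G(R)\leq CR^N$ for $R\geq R_0$, with $C$ and $R_0$ independent of $\varepsilon$. Insert this into the right side of \eqref{moll} and let $\varepsilon\to0$.
\end{proof}

\section{Axisymmetric flows with no-slip boundary conditions}\label{Sec3}

For an axisymmetric flow, $\psi\equiv0$ by \eqref{psi0}. So \eqref{main} holds for all $L\in[1,R]$, with
\begin{equation}\label{axi}
J=0,\qquad |\BV|\leq CL^{-1}\int_0^1|\Bu|\,dz .
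\end{equation}
In view of \eqref{noslip}, it suffices here and in Theorem \ref{thm2} to show that $\E\equiv0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. Case (a).} Take $L=1$ and put $D(R)=\|\nabla\Bu\|^2=\E(R+1)-\E(R)$. The function $|\Bu|$ depends only on $(r,z)$ and vanishes at $z=0$. Sobolev's inequality in the unit square $Q=(R,R+1)\times(0,1)$ gives
\[
\int_A|\Bu|^4\leq CR\int_Q|\Bu|^4\,dr\,dz\leq CR\Big(\int_Q\big|\nabla|\Bu|\big|^2\,dr\,dz\Big)^2\leq CR^{-1}D(R)^2 .
\]
By \eqref{axi}, $\|\BV\|_{L^4(A)}\leq C\|\Bu\|_{L^4(A)}$. Hence \eqref{main} and H\"older's inequality imply
\[
\E(R)\leq CD(R)+CR^{-1/2}D(R)^{3/2}\qquad(R\geq1).
\]
The interval $(R,2R)$ contains $\lfloor R\rfloor\geq R/2$ disjoint open intervals of length one. So $D(\rho)\leq2\E(2R)/R$ for some $\rho\geq R$. Using the last estimate at $\rho$, we find
\[
\E(R)\leq\E(\rho)\leq C\big(R^{-1}+R^{-2}\E(2R)^{1/2}\big)\E(2R).
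\]
If $\delta$ is small, $R$ is large and $\E(2R)\leq\delta(2R)^4$, the right side is at most $2^{-4}\E(2R)$. Lemma \ref{growth}(a), with $a=4$ and $K=2$, gives $\E\equiv0$.

\emph{Step 2. Case (b).} Take $L=R$. By \eqref{axi} and the hypothesis, $\sup_A|\BV|\to0$ as $R\to\infty$. Since $\int_A|\Bu||\nabla\Bu|\leq\|\nabla\Bu\|^2$, \eqref{main} shows that $\E(R)\leq o(1)\,\E(2R)$. By Lemma \ref{crude}, $\E(R)=O(R^6)$. Lemma \ref{growth}(b), with $M=0$, gives $\E\equiv0$.
\end{proof}

\section{General flows with no-slip boundary conditions}\label{Sec4}

Without symmetry, $J$ can be as large as the Dirichlet integral itself. The parabolic profile $\chi$ lets us bound it with the best constant: \eqref{J} below is an equality for the flows \eqref{Pois}.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. The term $J$.} Let $Y(R)=\int\zeta(r/R)|\nabla\Bu|^2$. Then
\[
\E(R)\leq Y(R)\leq\E(2R),\qquad RY'(R)=\int r|\varphi'||\nabla\Bu|^2 .
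\]
We have $12\bar\Bu=\int_0^1\chi'\partial_z\Bu\,dz$ and $\int_0^1(\chi')^2dz=12$. By the Cauchy--Schwarz inequality, $12|\bar\Bu|^2\leq\int_0^1|\partial_z\Bu|^2dz$. On each circle $\Gamma$, \eqref{psi} gives
\[
\int_\Gamma|\psi\,\bar u^\theta|\leq r\|\bar u^r\|_{L^2(\Gamma)}\|\bar u^\theta\|_{L^2(\Gamma)}\leq\frac r2\int_\Gamma|\bar\Bu|^2 .
\]
Therefore
\begin{equation}\label{J}
J\leq\frac12\int r|\varphi'||\partial_z\Bu|^2\leq\frac R2\,Y'(R).
\end{equation}

\emph{Step 2. Case (a).} Fix $p\in[4,\infty)$ with $2/p+\alpha/2<1$, and define $q\in(2,4]$ by $1/p+1/q=1/2$. The sets $A$, $R\geq1$, satisfy the cone condition with one fixed cone. So Sobolev's inequality and \eqref{PW} give
\[
\|\Bu\|_{L^q(A)}+\|\Bu\|_{L^4(A)}\leq C\|\nabla\Bu\| .
\]
The function $\psi$ has mean zero on the planar annulus $\{R<r<2R\}$. By the rescaled Sobolev--Poincar\'e inequality there and by \eqref{psi},
\[
\|\psi\|_{L^p(A)}\leq CR^{2/p}\|\nabla\psi\|\leq CR^{2/p}\|\nabla\Bu\| .
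\]
It follows from \eqref{V} that
\[
\int_A|\Bu||\nabla\Bu||\BV|\leq\frac CR\|\nabla\Bu\|\Big(\|\Bu\|_{L^q(A)}\|\psi\|_{L^p(A)}+\|\Bu\|_{L^4(A)}^2\Big)\leq CR^{2/p-1}\|\nabla\Bu\|^3 .
\]
With \eqref{main} and \eqref{J}, this gives
\[
-\frac{R^3}{2}\Big(\frac{Y}{R^2}\Big)'=Y-\frac R2Y'\leq C\big(R^{-1}+R^{2/p-1}\E(2R)^{1/2}\big)\E(2R).
\]
Fix $K>2$ with $4K^{-2}<K^{-\alpha}$. Dividing by $R^3/2$ and integrating from $R$ to $KR/2$, we obtain
\[
\E(R)\leq\big(4K^{-2}+CR^{-1}+CR^{2/p-1}\E(KR)^{1/2}\big)\E(KR).
\]
If $R$ is large and $\E(KR)\leq(KR)^\alpha$, the factor in parentheses is at most $K^{-\alpha}$, by the choice of $p$. Lemma \ref{growth}(a), with $a=\alpha$ and $\delta=1$, gives $\E\equiv0$.

\emph{Step 3. Case (b).} We may assume $\gamma<1$. By Lemma \ref{crude}, $\E(R)=O(R^N)$ with $N=4m+2$. By \eqref{psi} and \eqref{V}, $|\varphi'\psi|+|\BV|\leq CR^{-\gamma}$. In particular, $J\leq CR^{-\gamma}\int_A|\Bu|\leq CR^{1-\gamma}\|\nabla\Bu\|$. For large $R$, \eqref{main} and Young's inequality give
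\[
\E(R)\leq CR^{1-\gamma}\E(2R)^{1/2}+CR^{-\gamma}\E(2R)\leq2^{-N-1}\E(2R)+CR^{2-2\gamma}.
\]
So $\E(R)=O(R^{2-2\gamma})$ by Lemma \ref{growth}(b), and Case (a) applies with $\alpha=2-\gamma$.
\end{proof}

The next lemma serves both Theorem \ref{thm3} and Theorem \ref{thm4}(d). It uses differences of $\Bu$ where \cite{BGWX} uses derivatives, so no bounds on $\nabla^2\Bu$ or $\nabla P$ are needed.

\begin{lemma}\label{transl}
In the no-slip case, let $\lambda=\pi$ and let $\xi\in\R^3$ be horizontal. In the periodic case, let $\lambda=2\pi$ and let $\xi$ be vertical. If $\Bu$ is a smooth solution of \eqref{SNS} with $\|\Bu\|_{L^\infty(\Omega)}<\lambda$, then $\Bu(\cdot+\xi)=\Bu$.
\end{lemma}

\begin{proof}
Put $\tilde\Bu=\Bu(\cdot+\xi)$, $\Bv=\tilde\Bu-\Bu$ and $G(R)=\int_{\Omega_R}|\nabla\Bv|^2$. The field $\Bv$ is admissible and bounded, and $G(R)=O(R^2)$ by Lemma \ref{crude}. In the periodic case $\bar\Bv=0$. In the no-slip case the stream function $\Psi$ of $\bar\Bu_h$ is Lipschitz, so $\bar\Bv_h$ has the bounded stream function $\Psi(\cdot+\xi)-\Psi$. In both cases the function $\psi$ of $\Bv$ is therefore bounded, and $\Bv$ satisfies \eqref{PW} and \eqref{bdd}.

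Let $\Bw$ be the test field of $\Bv$, and let
\[
F=\tilde\Bu\otimes\tilde\Bu-\Bu\otimes\Bu=\Bv\otimes\tilde\Bu+\Bu\otimes\Bv .
\]
Subtract \eqref{weak} for $\Bu$ from \eqref{weak} for $\tilde\Bu$. Using $|F|\leq C|\Bv|$, the first bound in \eqref{bdd}, and \eqref{PW}, we get
\begin{align*}
\int\nabla\Bv:\nabla\Bw=\int F:\nabla\Bw&\leq\int\varphi F:\nabla\Bv+C\|\Bv\|\\
&=-\frac12\int\varphi'\,\tilde u^r|\Bv|^2+\int\varphi\,\Bu\cdot(\Bv\cdot\nabla)\Bv+C\|\Bv\|\\
&\leq\lambda^{-1}\|\Bu\|_{L^\infty(\Omega)}\int\varphi|\nabla\Bv|^2+C\|\nabla\Bv\| .
\end{align*}
Insert this into the second bound in \eqref{bdd} and absorb the integral on the left. The result is
\[
G(R)\leq C\|\nabla\Bv\|=C\big(G(2R)-G(R)\big)^{1/2}.
\]
By Lemma \ref{growth}(c), $\nabla\Bv\equiv0$. Then $\Bv\equiv0$ by \eqref{PW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{transl}, $\Bu$ depends only on $z$. Then $\partial_zu^z=0$, so $u^z=0$, and \eqref{SNS} reduces to $\partial_z^2\Bu_h=\nabla_hP$ and $\partial_zP=0$. Thus $\partial_z^3\Bu_h=0$, and \eqref{noslip} gives \eqref{Pois}.
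\end{proof}

\section{Flows in a periodic slab}\label{Sec5}

The first three cases of Theorem \ref{thm4} share one proof.

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Step 1. Cases (a), (b) and (c).} The function $\psi$ of $\Bu$ is bounded, by \eqref{psi0} in Cases (a) and (b) and by \eqref{psi} in Case (c). By Lemma \ref{crude}, $\E(R)=O(R^2)$. So \eqref{bdd} holds for $\Bv=\Bu$, and with \eqref{nonlin} it gives
\[
\E(R)\leq C\|\Bu\|_{L^\infty(\Omega)}\|\nabla\Bu\|\,\|\BV\|+C\|\nabla\Bu\|\leq C\big(\E(2R)-\E(R)\big)^{1/2}.
\]
By Lemma \ref{growth}(c), $\Bu$ is constant. Then $\psi=u^1x_2-u^2x_1$, which is bounded only if $u^1=u^2=0$.

\emph{Step 2. Case (d).} By Lemma \ref{transl}, $\Bu$ does not depend on $z$. By \eqref{SNS}, neither does $\partial_zP$. As $P$ is periodic, $\partial_zP=0$. So $\Bu_h$ is a bounded smooth steady Navier-Stokes flow in $\R^2$. By \cite[Theorem 5.1]{KNSS}, every bounded weak solution of the Navier-Stokes equations in $\R^2\times(-\infty,0)$ is a function of time alone. Hence $\Bu_h$ is a constant vector $b$.

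It remains to treat $u^z$, a bounded solution of $-\Delta u^z+b\cdot\nabla u^z=0$ in $\R^2$. The symbol $|k|^2+i\,b\cdot k$ vanishes only at $k=0$, so the Fourier transform of $u^z$ is supported at the origin. Thus $u^z$ is a bounded polynomial, that is, a constant.
\end{proof}

\end{document}
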